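\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{problem}[defn]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\Fmu}{\mathcal{F}_\mu}
\newcommand{\Kmu}{\mathcal{K}_\mu}
\newcommand{\Gmu}{\mathcal{G}_\mu}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
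\newcommand{\smu}{s_{\mu,\epsilon}}
\newcommand{\tmu}{\tau_{\mu,\epsilon}}
\newcommand{\spara}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Universal Sampling\\ for Signals with Simple Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avron, Kapralov, Musco, Musco, Velingker, and Zandieh showed that a signal on an interval can be reconstructed from $O(s\log^2 s)$ noisy samples, where $s$ is the statistical dimension of a prior on its frequencies. The distribution of the sample times depends on the number of samples, but not on the prior. Their proof reduces a general prior to a Fourier sparse one by extending spectral sparsification to operators, and then invokes a smoothness theorem for sparse signals.

We give a short proof that needs neither ingredient. We factor one explicit trigonometric polynomial and truncate one of its two factors. The argument also yields a stronger theorem: the Chebyshev density works for every prior and every sample size, and $O(s\log s)$ samples suffice.
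\end{abstract}

\section{Introduction}

Suppose we may query a signal $y$ at times of our choice in $[0,T]$, and each answer is corrupted by a fixed, unknown noise function. We are told which frequencies $y$ is likely to contain, in the form of a probability measure $\mu$ on $\RR$. Bandlimited, multiband, and Fourier sparse signals all fit this description, as do the stationary priors of Gaussian process regression. There are two questions:
\begin{enumerate}
\item Where should we query, and how often, to learn $y$ on the whole interval?
\item How quickly can the answers be turned into an approximation of $y$?
\end{enumerate}

\subsection{Universal sampling}

Avron et al.\ \cite{AKM19} answered both. They showed that the number of queries is governed by the \emph{statistical dimension} $s$ of $\mu$, and that kernel ridge regression recovers the signal. Their central result is that the queries can be chosen without looking at $\mu$: a universal distribution succeeds with $O(s\log^2s)$ samples.

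The difficulty is to bound the \emph{ridge leverage function}, which measures how sharply a signal can peak at a given time, in terms of $s$ alone. A translation argument handles times far from $0$ and $T$. Near the endpoints, \cite{AKM19} extend the barrier method of \cite{BSS14} to Hilbert space, use it to select $O(s)$ representative frequencies, and apply a smoothness theorem for Fourier sparse functions \cite{CKPS16} to both the selected part and the residual. We know of no later proof that avoids this reduction (see Appendix \ref{app:prior}).

\subsection{Our contributions}

\begin{enumerate}
\item We bound the ridge leverage function by one direct argument that covers the whole interval (Theorem \ref{thm:lev}). It uses the Fej\'er--Riesz factorization and textbook facts about Fourier series. It selects no frequencies and uses no result on sparse signals.
\item The bound is a constant times $s$ times the Chebyshev density. So this one density is universal, and it needs only $O(s\log s)$ samples (Theorems \ref{thm:dist} and \ref{thm:alg}). In \cite{AKM19}, that rate was reached for general $\mu$ only by adapting the samples to $\mu$.
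\item Specializing to sparse priors removes the logarithmic gap in the leverage bounds for Fourier sparse functions on an interval, which was left open in \cite{EMM20} (Corollary \ref{cor:sparse}).
\end{enumerate}
We also prove the passage from leverage bounds to reconstruction, so no lemma of \cite{AKM19} is assumed. As in that paper, this step uses the matrix Bernstein inequality.

\section{Formal statement of results}

For a probability measure $\mu$ on $\RR$ and $T>0$, write $\norm{g}_\mu^2=\int|g|^2d\mu$ and $\norm{f}_T^2=\frac1T\int_0^T|f|^2dt$. Call the corresponding complex Hilbert spaces $L_2(\mu)$ and $L_2(T)$. The Fourier operator $\Fmu:L_2(T)\to L_2(\mu)$ and its adjoint are
\[
[\Fmu f](\xi)=\frac1T\int_0^Tf(t)e^{-2\pi i\xi t}\,dt,\qquad
[\Fmu^*g](t)=\int_\RR g(\xi)e^{2\pi i\xi t}\,d\mu(\xi).
\]

\begin{problem}[\cite{AKM19}]\label{prob}
We are given $\mu$, $T$, and $\epsilon>0$, and may query $y(t)+n(t)$ for $t\in[0,T]$. Here $y=\Fmu^*x$ for an unknown $x\in L_2(\mu)$, and $n$ is an arbitrary square integrable function fixed in advance. For an absolute constant $C$, find $\tilde y$ with
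\[
\norm{y-\tilde y}_T^2\le\epsilon\norm{x}_\mu^2+C\norm{n}_T^2.
\]
\end{problem}

\subsection{Sample complexity}

\begin{defn}[Statistical dimension]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Kmu=\Fmu^*\Fmu$. The statistical dimension is $\smu=\sum_j\lambda_j/(\lambda_j+\epsilon)$.
\end{defn}

If $\epsilon>\lambda_1$, then $\norm{y}_T^2\le\epsilon\norm{x}_\mu^2$ and no samples are needed. We therefore assume throughout, as in \cite{AKM19}, that $\epsilon\le\lambda_1$. In particular $\smu\ge1/2$. Our sample times come from the Chebyshev density
\[
p_\star(t)=\frac{1}{\pi\sqrt{t(T-t)}},\qquad 0<t<T.
\]

\begin{theorem}[Main result, sampling distribution]\label{thm:dist}
There is an absolute constant $c$ with the following property. For every $\mu$, if $q\ge c\,\smu\log(2+\smu)$ times are drawn independently from $p_\star$, then the values of $y+n$ at these times suffice to solve Problem \ref{prob}, with $C=8$ and probability at least $99/100$.
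\end{theorem}

This contains both Theorem 1 of \cite{AKM19}, which gives $O(\smu\log\smu)$ samples chosen using $\mu$, and their Theorem 2, which gives $O(\smu\log^2\smu)$ samples from a density depending only on $q$ and $T$. Their lower bound is a separate result, which we do not revisit.

\subsection{Algorithmic complexity}

The reconstruction method is the weighted kernel ridge regression of \cite{AKM19}. It accesses the prior through the kernel $k_\mu(t,t')=\int e^{-2\pi i(t-t')\xi}d\mu(\xi)$.

\begin{algorithm}[H]
\caption{\textsc{Sampling and Reconstruction}}\label{alg}
{\bf input}: kernel $k_\mu$, parameters $T,\epsilon,q$, and a probability density $p$ on $[0,T]$.
\begin{algorithmic}[1]
\State Draw $t_1,\dots,t_q$ independently from $p$, and query $y+n$ at these times.
\State Find $\bv z\in\CC^q$ by solving the positive definite system
\begin{equation}\label{eq:system}
\sum_{j=1}^qk_\mu(t_j,t_l)\,z_j+\epsilon\,qTp(t_l)\,z_l=y(t_l)+n(t_l),\qquad l=1,\dots,q.
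\end{equation}
\State \Return $\tilde y(t)=\sum_{j=1}^qz_j\,k_\mu(t_j,t)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result, algorithmic complexity]\label{thm:alg}
Let $0<\delta<1$ and $q\ge c\,\smu(\log(2+\smu)+1/\delta)$, where $c$ is a large enough absolute constant. With probability at least $1-\delta$, Algorithm \ref{alg} with $p=p_\star$ returns $\tilde y$ such that
\begin{equation}\label{eq:guarantee}
\norm{y-\tilde y}_T^2\le4\epsilon\norm{x}_\mu^2+8\norm{n}_T^2.
\end{equation}
If $k_\mu$ can be evaluated in time $Z$, the algorithm takes time $O(q^2Z+q^\omega)$, where $\omega$ is the matrix multiplication exponent. Each evaluation of $\tilde y$ takes time $O(qZ)$.
\end{theorem}

This is Theorem 3 of \cite{AKM19} with one logarithm removed. Any upper bound on $\smu$ can be used to set $q$. Appendix \ref{app:original} shows that our proof also covers the particular density used in that paper.

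\subsection{Our approach}

We must bound $|f(t)|^2$ for $f=\Fmu^*g$ in terms of $\norm{f}_T^2+\epsilon\norm{g}_\mu^2$. To do so we predict $f(t)$ from the values of $f$ on a fine grid. The prediction error is a linear filter applied to $f$. Its frequency response should be small where $\mu$ has mass, so that the prediction is accurate. It should also be close to $1$ on average, so that the prediction has small coefficients.

The definition of $\smu$ supplies a response $W$ with both properties. However, this filter reaches as far into the past as into the future, and when $t$ is near $0$ little of the past is available. So we write $W=Q\overline Q$, where $Q$ looks only forward and $\overline Q$ looks only backward, and we shorten $\overline Q$ until it fits. If $Q$ has no zeros in the unit disk, its energy lies mostly in its first coefficients, and the shortening costs little. Quantifying this cost produces the factor $1/\sqrt t$ in the Chebyshev density.

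\subsection{Roadmap}

Section \ref{sec:notation} fixes notation. Section \ref{sec:regression} shows that Algorithm \ref{alg} succeeds whenever a multiple of $p$ dominates the ridge leverage function. Section \ref{sec:blind} proves that $p_\star$ has this property and deduces the main results. The appendices are not needed for these proofs.

\section{Notation}\label{sec:notation}

Replacing $t$ by $t/T$ and $\xi$ by $T\xi$ preserves the norms, the statistical dimension, and the system \eqref{eq:system}. \emph{From now on $T=1$.} Logarithms are natural. Inner products are conjugate linear in the first argument, $\cI$ is the identity, $\preceq$ is the semidefinite order, and $v\otimes v$ is the operator $g\mapsto\langle v,g\rangle v$.

Let $\varphi_t(\xi)=e^{-2\pi i\xi t}$, a unit vector in $L_2(\mu)$. Then $[\Fmu^*g](t)=\langle\varphi_t,g\rangle_\mu$ and $k_\mu(t',t)=\langle\varphi_t,\varphi_{t'}\rangle_\mu$. Put
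\[
\Gmu=\Fmu\Fmu^*=\int_0^1\varphi_t\otimes\varphi_t\,dt,\qquad
\cB=\Gmu+\epsilon\cI,\qquad
\cM=\cB^{-1/2}\Gmu\cB^{-1/2}.
\]
The map $t\mapsto\varphi_t$ is continuous by dominated convergence, so the integral is the limit of its Riemann sums in trace norm. Since $\Gmu$ and $\Kmu$ have the same nonzero eigenvalues, $\tr\cM=\smu$ and $1/2\le\opnorm{\cM}\le1$.

Finally, $\TT=\RR/2\pi\mathbb Z$ is the circle, and $\E_\theta$ is the average over $\theta\in\TT$.

\section{Function fitting with ridge regression}\label{sec:regression}

\begin{defn}[Ridge leverage function]
For $t\in[0,1]$, let
\[
\tmu(t)=\sup_{0\ne g\in L_2(\mu)}\frac{|[\Fmu^*g](t)|^2}{\norm{\Fmu^*g}_T^2+\epsilon\norm{g}_\mu^2}.
\]
\end{defn}

The ratio equals $|\langle\varphi_t,g\rangle_\mu|^2/\norm{\cB^{1/2}g}_\mu^2$. By Cauchy--Schwarz, $\tmu(t)=\norm{\cB^{-1/2}\varphi_t}_\mu^2>0$, and so $\int_0^1\tmu(t)\,dt=\tr\cM=\smu$.

The next theorem is a version of Theorems 6 and 7 of \cite{AKM19}. Its concentration step is the same as theirs. We shorten the rest by comparing the output directly with $x$.

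\begin{theorem}[Reconstruction from a leverage bound]\label{thm:reg}
Suppose that $\tmu(t)\le Lp(t)$ for $0<t<1$, that $0<\delta<1$, and that $q\ge40L(\log(16L)+1/\delta)$. Then Algorithm \ref{alg} achieves \eqref{eq:guarantee} with probability at least $1-\delta$.
\end{theorem}

\begin{fact}[Matrix Bernstein inequality {\cite[Theorem 7.7.1]{Tro15}}; see also \cite{Min17}]\label{fact:bern}
Let $\bv X_1,\dots,\bv X_q$ be independent random Hermitian matrices with $\E\bv X_j=0$ and $\bv X_j\preceq\bv I$. Suppose $\sum_j\E\bv X_j^2\preceq\bv V$ and $v=\opnorm{\bv V}>0$. For $r\ge\sqrt v+1/3$,
\[
\Pr\Big[\lambda_{\max}\Big(\sum_j\bv X_j\Big)\ge r\Big]\le\frac{4\tr\bv V}{v}\exp\Big(-\frac{r^2/2}{v+r/3}\Big).
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Integrating the hypothesis gives $L\ge\smu\ge1/2$. Define
\[
\widehat{\mathcal G}=\frac1q\sum_j\frac{\varphi_{t_j}\otimes\varphi_{t_j}}{p(t_j)},\qquad
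\nu=\frac1q\sum_j\frac{n(t_j)\varphi_{t_j}}{p(t_j)},\qquad
w=\sum_jz_j\varphi_{t_j}-x.
\]
Then $\tilde y-y=\Fmu^*w$. Multiplying \eqref{eq:system} by $\varphi_{t_l}/(qp(t_l))$ and summing over $l$ gives
\begin{equation}\label{eq:normal}
(\widehat{\mathcal G}+\epsilon\cI)w=\nu-\epsilon x.
\end{equation}
We show below that each of the following holds with probability at least $1-\delta/2$:
\begin{equation}\label{eq:events}
\widehat{\mathcal G}+\epsilon\cI\succeq\tfrac34\cB,\qquad\qquad
\norm{\cB^{-1/2}\nu}_\mu\le\tfrac32\norm{n}_T.
\end{equation}
When both hold, the inner product of \eqref{eq:normal} with $w$ gives
\[
\tfrac34\norm{\cB^{1/2}w}_\mu^2\le|\langle w,\nu-\epsilon x\rangle_\mu|
\le\norm{\cB^{1/2}w}_\mu\big(\tfrac32\norm{n}_T+\sqrt\epsilon\,\norm{x}_\mu\big).
\]
Hence $\norm{\tilde y-y}_T\le\norm{\cB^{1/2}w}_\mu\le2\norm{n}_T+\frac43\sqrt\epsilon\,\norm{x}_\mu$, and squaring yields \eqref{eq:guarantee}.

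\spara{The operator bound.}
Let $\psi_j=\cB^{-1/2}\varphi_{t_j}/\sqrt{p(t_j)}$ and $\cX_j=\cM-\psi_j\otimes\psi_j$. Then $\norm{\psi_j}_\mu^2\le L$ and $\E\cX_j=0$. The first event in \eqref{eq:events} says that $\sum_j\cX_j\preceq\frac q4\cI$.

Fix an orthonormal eigenbasis of $\cM$ that starts with a top eigenvector, and let $\Pi$ project onto a finite initial part of it. The matrices $\Pi\cX_j\Pi$ are at most the identity, and $\E(\Pi\cX_j\Pi)^2\preceq L\,\Pi\cM\Pi$. Apply Fact \ref{fact:bern} with $\bv V=qL\,\Pi\cM\Pi$ and $r=q/4$, which is allowed because $q\ge40L\ge20$. Since $v\le qL$ and $\tr\bv V/v\le2\smu\le2L$,
\[
\Pr\Big[\lambda_{\max}\Big(\sum_j\Pi\cX_j\Pi\Big)>\frac q4\Big]\le8L\,e^{-q/(40L)}\le\frac\delta2.
\]
As $\Pi$ increases to $\cI$, these events increase to the event that $\sum_j\cX_j\preceq\frac q4\cI$ fails.

\spara{The noise bound.}
The vector $\cB^{-1/2}\nu$ is an average of $q$ independent vectors. Each has mean $\cB^{-1/2}\Fmu n$, of norm at most $\opnorm{\cM}^{1/2}\norm{n}_T\le\norm{n}_T$. Each has expected squared norm $\int_0^1|n|^2\tmu/p\le L\norm{n}_T^2$. By Chebyshev's inequality, the average is farther than $\frac12\norm{n}_T$ from its mean with probability at most $4L/q\le\delta/2$.
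\end{proof}

\section{The Chebyshev density is spectrum blind}\label{sec:blind}

It remains to bound the leverage function in terms of $\smu$ alone.

\begin{theorem}[Chebyshev leverage bound]\label{thm:lev}
For every $\mu$ and every $0<t<1$,
\[
\tmu(t)\le\frac{160\,\smu}{\sqrt{\min(t,1-t)}}.
\]
\end{theorem}

We first prove an estimate for the Poisson kernel, then use it to shorten a filter, and finally apply the filter to a signal.

\subsection{An estimate for the Poisson kernel}

For $h>0$ and a bounded measurable function $u$ on $\TT$, let
\[
P_hu(\theta)=\frac1\pi\int_\RR\frac{h}{h^2+\eta^2}\,u(\theta+\eta)\,d\eta.
\]
The kernel is a probability density, so $P_h$ preserves integrals over $\TT$. Also, $P_h$ multiplies $e^{ij\theta}$ by $e^{-|j|h}$. So if $u(\theta)=U(e^{i\theta})$ with $U$ harmonic near the closed unit disk, then $P_hu(\theta)=U(e^{-h}e^{i\theta})$.

\begin{lemma}[Spreading of mass]\label{lem:spread}
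Let $N>0$, and let $u\ge0$ be continuous on $\TT$ with $P_hu\le u+Nh$ for all $h>0$. Then for $h\ge1/N$,
\[
\int_\TT\min(1,P_hu)\le14\sqrt{Nh}\int_\TT\min(1,u).
\]
\end{lemma}

\begin{proof}
If $u>1$ everywhere, the claim is trivial. Otherwise $\{u>1\}$ is a disjoint union of at most countably many open arcs. Let $I=(a,a+\ell)$ be one of them, so that $u(a)=1$. The kernel of $P_\ell$ is at least $1/(2\pi\ell)$ on $[0,\ell]$. The hypothesis at the point $a$ therefore gives
\begin{equation}\label{eq:arc}
\int_Iu\le2\pi\ell\,P_\ell u(a)\le2\pi\ell+2\pi N\ell^2.
\end{equation}
Put $d=\ell\sqrt{Nh}$. The points within distance $d$ of $I$ have measure at most $\ell+2d$. The fraction of the mass of $u\bv1_I$ that $P_h$ sends to the other points is at most the mass of the kernel outside $[-d,d]$, which is at most $\min(1,\frac{2h}{\pi d})$. Thus
\[
\int_\TT\min\big(1,P_h(u\bv1_I)\big)
\le\ell+2d+2\pi\ell+2\pi N\ell^2\cdot\frac{2h}{\pi d}
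=\big(1+2\pi+6\sqrt{Nh}\big)\ell\le14\sqrt{Nh}\,\ell.
\]
Now write $u=u\bv1_{\{u\le1\}}+\sum_Iu\bv1_I$. Since $\min(1,\cdot)$ is subadditive on $[0,\infty)$,
\[
\int_\TT\min(1,P_hu)\le\int_{\{u\le1\}}u+14\sqrt{Nh}\,\big|\{u>1\}\big|\le14\sqrt{Nh}\int_\TT\min(1,u).\qedhere
\]
\end{proof}

\subsection{Shortening a filter on one side}

We use the Fej\'er--Riesz theorem \cite[Section 1.2]{Sze75}: a strictly positive trigonometric polynomial of degree less than $N$ equals $|Q(e^{i\theta})|^2$ for a polynomial $Q$ of degree less than $N$ with no zeros in the closed unit disk. We also use the elementary inequalities
\begin{equation}\label{eq:elem}
1-e^{-v}\le\min(1,v)\le2(1-e^{-v})\qquad(v\ge0).
\end{equation}

\begin{lemma}[Filter shortening]\label{lem:filter}
Let $W$ be a trigonometric polynomial of degree less than $N$, with $0<W\le1$ and $\E_\theta W=1-\sigma$. For each integer $1\le m\le N$ there is $A(\theta)=\sum_{-m<j<N}a_je^{ij\theta}$ such that
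\[
|A|^2\le W\qquad\text{and}\qquad\E_\theta|1-A|^2\le112\,\sigma\sqrt{N/m}.
\]
\end{lemma}

\begin{proof}
Let $Q(z)=\sum_{j<N}c_jz^j$ be the Fej\'er--Riesz factor of $W$, and define
\[
R(\theta)=\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)c_je^{ij\theta},\qquad A(\theta)=Q(e^{i\theta})\,\overline{R(\theta)}.
\]
The frequencies of $A$ lie in the required range. The function $R$ is the convolution of $Q(e^{i\theta})$ with the Fej\'er kernel, which is nonnegative with mean $1$. So $|R|\le1$ and $|A|^2\le W\le1$. It follows that
\begin{equation}\label{eq:a0}
\E_\theta|1-A|^2\le2(1-a_0),\qquad\text{where }a_0=\sum_{j<m}\Big(1-\frac jm\Big)|c_j|^2.
\end{equation}

To bound $1-a_0$, let $u=-\log W\ge0$. Since $\log|Q|^2$ is harmonic near the closed disk,
\begin{equation}\label{eq:harm}
e^{-P_hu(\theta)}=|Q(e^{-h}e^{i\theta})|^2.
\end{equation}
If $\zeta$ is a zero of $Q$, $|z|=1$, and $0<r<1$, then $|\zeta-rz|^2-r|\zeta-z|^2=(1-r)(|\zeta|^2-r)\ge0$. Taking the product over the zeros gives $|Q(rz)|^2\ge r^N|Q(z)|^2$. By \eqref{eq:harm} this says $P_hu\le u+Nh$, so Lemma \ref{lem:spread} applies with $h=1/m$. As $\sum_j|c_j|^2=1-\sigma$,
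\begin{align*}
1-a_0&=\sigma+\sum_j\min(1,j/m)\,|c_j|^2\\
&\le2\Big(1-\sum_je^{-2j/m}|c_j|^2\Big)&&\text{by \eqref{eq:elem}}\\
&=2\,\E_\theta\big[1-e^{-P_{1/m}u}\big]&&\text{by Parseval and \eqref{eq:harm}}\\
&\le28\sqrt{N/m}\;\E_\theta\min(1,u)&&\text{by \eqref{eq:elem} and Lemma \ref{lem:spread}}\\
&\le56\sqrt{N/m}\;\E_\theta[1-W]&&\text{by \eqref{eq:elem}.}
\end{align*}
The last average is $\sigma$, and \eqref{eq:a0} completes the proof.
\end{proof}

\subsection{Proof of the leverage bound}

\begin{proof}[Proof of Theorem \ref{thm:lev}]
Let $f=\Fmu^*g$. Replacing $g(\xi)$ by $\overline{g(\xi)}e^{-2\pi i\xi}$ replaces $f(t)$ by $\overline{f(1-t)}$ and preserves both norms. So we may assume $t\le1/2$. Fix an integer $N\ge1$, which will tend to infinity, and put $\Delta=1/(2N)$ and $\theta_\xi=2\pi\xi\Delta$.

\spara{A two-sided filter.}
Let $\bv v(\theta)=(e^{ij\theta})_{j=0}^{N-1}$ be a column vector, and define
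\[
\bv H=\Delta\int\bv v(\theta_\xi)\bv v(\theta_\xi)^*d\mu(\xi),\qquad
W(\theta)=\frac\epsilon N\,\bv v(\theta)^*(\bv H+\epsilon\bv I)^{-1}\bv v(\theta).
\]
Then $W$ has degree less than $N$, and $0<W\le1$ because $\bv H\succeq0$. Write $s_N=\tr(\bv H(\bv H+\epsilon\bv I)^{-1})$. From $\E_\theta[\bv v\bv v^*]=\bv I$ and the definition of $\bv H$, we get
\begin{equation}\label{eq:W}
\E_\theta W=1-\frac{s_N}N,\qquad\qquad\int W(\theta_\xi)\,d\mu(\xi)=2\epsilon s_N.
\end{equation}

We claim that $s_N$ tends to a limit that is at most $\smu$. The matrix $\bv H$ is the Gram matrix of the vectors $\sqrt\Delta\,\varphi_{j\Delta}$, so it has the same nonzero eigenvalues as $\Delta\sum_{j<N}\varphi_{j\Delta}\otimes\varphi_{j\Delta}$. This Riemann sum converges in trace norm to $\int_0^{1/2}\varphi_r\otimes\varphi_r\,dr\preceq\Gmu$. The claim follows because $S(\cX)=\tr(\cX(\cX+\epsilon\cI)^{-1})$ is continuous and monotone on positive trace class operators, as one sees from
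\[
S(\cX)-S(\cY)=\epsilon\int_0^1\tr\big((\cX-\cY)\,(r\cX+(1-r)\cY+\epsilon\cI)^{-2}\big)\,dr.
\]

\spara{Predicting $f(t)$.}
Let $m=\lceil2Nt\rceil$, so that $1\le m\le N$ and $N/m\le1/(2t)$. Take $A$ from Lemma \ref{lem:filter}, with $\sigma=s_N/N$, and write $1-A(\theta)=\sum_{-m<j<N}b_je^{ij\theta}$. Inserting $1=(1-A(\theta_\xi))+A(\theta_\xi)$ into the integral that defines $f(t)$ gives
\[
f(t)=\sum_{-m<j<N}b_j\,f(t+j\Delta)+\int A(\theta_\xi)\,g(\xi)e^{2\pi i\xi t}\,d\mu(\xi).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|f(t)|^2\le\Big(\frac1\Delta\sum_j|b_j|^2+\frac1\epsilon\int|A(\theta_\xi)|^2d\mu(\xi)\Big)
\Big(\Delta\sum_{-m<j<N}|f(t+j\Delta)|^2+\epsilon\norm{g}_\mu^2\Big).
\end{equation}
By Parseval, Lemma \ref{lem:filter}, and \eqref{eq:W}, the first factor is at most
\[
224\,s_N\sqrt{N/m}+2s_N\le\frac{226\,s_N}{\sqrt{2t}}\le\frac{160\,s_N}{\sqrt t}.
\]
The sum in the second factor is a Riemann sum of the continuous function $|f|^2$, and tends to $\int_0^{t+1/2}|f|^2\le\norm{f}_T^2$. Letting $N\to\infty$ proves the theorem.
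\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorems \ref{thm:dist} and \ref{thm:alg}]
Since $t(1-t)\le\min(t,1-t)$, Theorem \ref{thm:lev} gives $\tmu\le Lp_\star$ with $L=160\pi\smu$. Theorem \ref{thm:reg} then gives \eqref{eq:guarantee}. If $U$ is uniform on $[0,1]$, then $\sin^2(\pi U/2)$ has density $p_\star$, so each sample time costs $O(1)$ operations. Forming \eqref{eq:system} takes $q^2$ kernel evaluations, solving it takes time $O(q^\omega)$, and computing $\tilde y(t)$ takes $q$ kernel evaluations. This proves Theorem \ref{thm:alg}.

For Theorem \ref{thm:dist}, run the algorithm with $\epsilon/4$ in place of $\epsilon$ and take $\delta=1/100$. The definition of statistical dimension shows that $s_{\mu,\epsilon/4}\le4\smu$.
\end{proof}

A smoothness bound for sparse signals, which was an input to the earlier proof, is now a consequence.

\begin{corollary}[Fourier sparse leverage bound]\label{cor:sparse}
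If $f(t)=\sum_{j=1}^kv_je^{2\pi i\xi_jt}$ with $v_j\in\CC$ and $\xi_j\in\RR$, then
\[
|f(t)|^2\le\frac{160\,k}{\sqrt{\min(t,1-t)}}\int_0^1|f|^2\qquad(0<t<1).
\]
\end{corollary}

\begin{proof}
Let $\mu$ be uniform on $\{\xi_1,\dots,\xi_k\}$. Then $f=\Fmu^*g$ for some $g$, and $\smu\le k$ for every $\epsilon$. Apply Theorem \ref{thm:lev} and let $\epsilon\to0$.
\end{proof}

For $\min(t,1-t)\ge k^{-2}$, this matches the lower bound in \cite[Theorem 7.2]{Erd17} up to a constant. In particular, the square root in Theorem \ref{thm:lev} cannot be improved.

\section{Conclusion and open problems}

The density that is classically used for polynomial fitting serves, up to a constant factor, for every Fourier prior on an interval. Two questions remain.
\begin{itemize}
\item We have not optimized constants. What is the least $c$ such that $\tmu\le c\,\smu\,p_\star$ for all $\mu$ and $\epsilon$?
\item Is the product of Chebyshev densities universal on a cube? The Fej\'er--Riesz factorization fails in several variables, so our proof does not extend directly.
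\end{itemize}

\appendix

\section{Prior work and sources of the ideas}\label{app:prior}

\spara{General priors.}
The problem, the algorithm, and the plan of dominating $\tmu$ by a fixed density are due to \cite{AKM19}. Their Theorems 8 and 13 bound $\tmu(t)$ by $O(\smu^5\log^3(40\smu))$ and by $\smu/\min(t,1-t)$. For bandlimited priors, their Appendix D obtains a bound of Chebyshev shape through polynomial approximation. Later work applies their universal bound \cite{MM20} or carries their reduction to other measures on the time axis \cite{EMM20}.

\spara{Sparse functions.}
For $k$ frequencies, the ratio $|f(t)|^2/\int_0^1|f|^2$ is known to be $O(k/\min(t,1-t))$ \cite{BE06,Erd17} and $O(k^2)$ \cite{Kos08,Den16,Erd17}. Related bounds were proved for algorithmic purposes in \cite{CKPS16,CP19}, and Zhang \cite{Zha26} recently established growth of Chebyshev type outside the interval. Using the sharp bounds in \cite{AKM19} improves the exponent $5$, but the reduction to sparse signals is still needed. The minimum of the two bounds integrates to $O(k\log k)$ and underlies the sampling density in \cite{CCSW26}. Erd\'elyi, Musco, and Musco \cite[Section 2]{EMM20} asked about the gap between this and $k$. The bound in Corollary \ref{cor:sparse} integrates to $O(k)$.

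\spara{Leverage score sampling.}
Section \ref{sec:regression} uses standard methods; see \cite{CM17,Bac17,CP19,AKM19}. The passage from matrices to operators by finite dimensional projections follows \cite{Min17}.

\spara{Filters.}
Bounding an exponential sum by means of a bounded polynomial that vanishes at its frequencies goes back to Hal\'asz (see \cite{Erd17}), and appears in \cite{Kos08,Den16,CKPS16}. Inequality \eqref{eq:cs} is a discrete form of the easy half of the minimization formula in \cite[Theorem 5]{AKM19}. Up to scaling, $W$ is the reciprocal of Capon's spectral estimate \cite{Cap69}, and $W\,d\mu$ is the frequency domain ridge leverage distribution of \cite{AKM17}. The lower bound on $|Q(rz)|$ is a variant of Rivlin's inequality \cite{Riv60}, and Lemma \ref{lem:spread} splits a function in the manner of Calder\'on and Zygmund. To our knowledge, Lemma \ref{lem:filter} and its application to $W$ are new.

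\section{The original sampling density}\label{app:original}

The detailed form of Theorem 3 in \cite[Section 5.4]{AKM19} takes any $\alpha\ge256\smu$ and samples in proportion to
\[
\tilde\tau_\alpha(t)=
\begin{cases}
\alpha/(256\min(t,1-t))&\text{if }\min(t,1-t)>\alpha^{-6},\\
\alpha^6&\text{otherwise.}
\end{cases}
\]
This function is bounded, so to recover that statement we need a bound on $\tmu$ that stays finite at the endpoints. The same filter, with $m=1$, provides one.

\begin{theorem}[Uniform leverage bound]\label{thm:uniform}
For all $t\in[0,1]$, we have $\tmu(t)\le750\,\smu^2$.
\end{theorem}

\begin{proof}
Follow the proof of Theorem \ref{thm:lev} for $0\le t\le1/2$, but construct $A$ with $m=1$. In the notation of Lemma \ref{lem:filter}, the mean value property gives $a_0=|Q(0)|^2=\exp(-\E_\theta u)$. So $\E_\theta|1-A|^2\le2\,\E_\theta u$ by \eqref{eq:a0}.

Let $J=\int_\TT\min(1,u)$. By \eqref{eq:elem} and \eqref{eq:W}, $J\le4\pi s_N/N$. For large $N$ this is less than $2\pi$, so $\{u>1\}$ is not the whole circle. Summing \eqref{eq:arc} over its arcs and adding $\int_{\{u\le1\}}u$ gives $\int_\TT u\le2\pi(J+NJ^2)$. The first factor in \eqref{eq:cs} is therefore at most
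\[
4N(J+NJ^2)+2s_N\le(16\pi+2)s_N+64\pi^2s_N^2.
\]
The sum in the second factor tends to $\int_t^{t+1/2}|f|^2\le\norm{f}_T^2$. Let $N\to\infty$ and use $\smu\ge1/2$.
\end{proof}

Since $750\smu^2\le\alpha^2\le\alpha^6$, Theorems \ref{thm:lev} and \ref{thm:uniform} give $\tmu\le160\,\tilde\tau_\alpha$ on $[0,1]$. Theorem \ref{thm:reg} thus applies to the density proportional to $\tilde\tau_\alpha$, with $L=160\int_0^1\tilde\tau_\alpha=O(\alpha\log\alpha)$. It yields \eqref{eq:guarantee} with probability at least $1-\delta$ from $O(\alpha\log\alpha\cdot(\log\alpha+1/\delta))$ samples, which is the count in \cite{AKM19}. The distribution function of this density has an explicit inverse, so the running time is as in Theorem \ref{thm:alg}.

\end{document}
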